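\documentclass[12pt]{amsart}
\usepackage[margin=1.19in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}

\newcommand{\C}{\mathcal{C}}
\newcommand{\til}{\widetilde}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Covers of surfaces and sharp distortion in the curve complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that lifting curves to a cover of degree $D\ge 2$ divides distances in the curve graph by at most $20D$, for every non-sporadic base surface $S$, closed or punctured. When $|\chi(S)|\ge 450$ we prove the stronger inequality $d_S\le 2D\,d_{\til S}-2$. If such a surface has at least three punctures, equality occurs for every $D$ and every positive value of $d_{\til S}$. As applications, we obtain bounds independent of the surface for the degree of a cover in which two curves have disjoint lifts, for special covers of dual cube complexes, and for translation lengths of lifted mapping classes.
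\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a connected orientable surface of finite type, and write $d_S$ for distance in its curve graph $\C(S)$. We assume throughout that $S$ is \emph{non-sporadic}: three times its genus plus its number of punctures exceeds $4$. Given a connected finite cover $p\colon\til S\to S$, a \emph{lift} of a curve $\alpha$ is a component of $p^{-1}(\alpha)$. Rafi--Schleimer \cite{RS} proved that lifting is a quasi-isometric embedding of $\C(S)$ into $\C(\til S)$, and Tang \cite{Tang} gave a second proof using hyperbolic $3$-manifolds. Aougab--Patel--Taylor \cite[Theorem 7.1]{APT} made Tang's proof effective. For distinct curves $\alpha,\beta$ they showed that $d_S(\alpha,\beta)$ is at most the diameter of $p^{-1}(\alpha)\cup p^{-1}(\beta)$ in $\C(\til S)$ multiplied by
\[
\begin{cases}
80\,e^{54}\pi\,|\chi(S)|^{13}\deg(p) & \text{if $S$ is closed},\\
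416\,e^{117}\pi^{37}\,|\chi(S)|^{38}\deg(p)^5 & \text{if $S$ has punctures}.
\end{cases}
\]
To our knowledge these are the best bounds in the literature. They are used, for example, in \cite{ALLM}.

\begin{question}\label{q:main}
By how much can a cover of degree $D$ shrink distances in the curve graph? Must the bound involve the topology of $S$?
\end{question}

Our main theorem removes the dependence on $S$ and is linear in the degree in all cases.

\begin{thm}[\ref{th:covers}]
Let $p\colon\til S\to S$ be a connected cover of degree $D\ge2$. Let $\alpha,\beta$ be distinct curves on $S$, and let $\til\alpha,\til\beta$ be any lifts. Then
\[
\frac{d_S(\alpha,\beta)}{20D}\le d_{\til S}(\til\alpha,\til\beta)\le d_S(\alpha,\beta).
\]
If $|\chi(S)|\ge450$, then moreover
\[
d_S(\alpha,\beta)\le 2D\cdot d_{\til S}(\til\alpha,\til\beta)-2.
\]
\end{thm}

The last inequality is optimal, including its additive term.

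\begin{thm}[\ref{th:sharp}]
Suppose that $S$ has at least three punctures, and let $D\ge2$ and $n\ge1$. There are a cyclic cover of degree $D$ and curves $\alpha,\beta$ on $S$ with lifts $\til\alpha,\til\beta$ such that
\[
d_{\til S}(\til\alpha,\til\beta)\le n\quad\text{and}\quad d_S(\alpha,\beta)\ge 2Dn-2.
\]
If $|\chi(S)|\ge450$, both inequalities are equalities.
\end{thm}

Two points remain open. We do not know whether the sharp inequality holds for the finitely many surfaces with $|\chi(S)|<450$. We also do not know whether the coefficient $2D$ can be lowered on surfaces with fewer than three punctures. On closed surfaces of genus at least $3$ it cannot be lowered below $D$ (Remark \ref{rem:closed}).

The argument of \cite{APT} passes through a comparison between curve graph distance and electric distance in hyperbolic $3$-manifolds, and this is the source of the powers of $|\chi(S)|$. We neither use nor improve that comparison. Our proof takes place on the surface. We cut a curve into a few arcs and count how many of the $D$ lifts of each arc meet $\til\alpha$. Because $\til S$ is connected, this count can be lowered by one by moving a distance at most $2$ in $\C(S)$, or at most $20$ if $S$ is small.

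Counting the lifts that are met is familiar, for infinite cyclic covers, from Kakimizu's work on spanning surfaces \cite{Kak}. To keep the number of arcs small we borrow an idea from Aougab's proof of uniform hyperbolicity \cite{Aou}: the graph dual to a large arc system has short cycles, even after a few edges are deleted. The examples in Theorem \ref{th:sharp} combine cyclic covers, as in \cite[Remark 7.3]{APT}, with the known method of building geodesics from the bounded geodesic image theorem \cite{AT,IJK}.

\medskip

Let $\deg(\alpha,\beta)$ be the least degree of a cover in which $\alpha$ and $\beta$ have disjoint lifts. Such covers go back to Hempel \cite[Section 2]{Hem}, who bounded their degree from above in terms of distance. Question 1 of \cite{APT} asks for $\deg(\alpha,\beta)$. The case $d_{\til S}(\til\alpha,\til\beta)=1$ of our two theorems gives the optimal lower bound in terms of distance.

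\begin{corollary}\label{cor:degree}
If $d_S(\alpha,\beta)\ge2$, then $\deg(\alpha,\beta)\ge d_S(\alpha,\beta)/20$. If also $|\chi(S)|\ge450$, then
\[
\deg(\alpha,\beta)\ge\tfrac12\,d_S(\alpha,\beta)+1.
\]
When such a surface has at least three punctures, equality holds for suitable curves at every even distance.
\end{corollary}

The paper is arranged as follows. Section \ref{sec:background} collects facts about curves and graphs on surfaces. Section \ref{sec:broken} introduces broken lifts and states the main technical result, Proposition \ref{prop:core}, which is proved in Sections \ref{sec:walls} and \ref{sec:finish}. Both theorems are proved in Section \ref{sec:covers}. Section \ref{sec:apps} contains applications to cube complexes and translation lengths.

\section{Background}\label{sec:background}

\subsection{Curves on surfaces}
Except in the proof of Theorem \ref{th:sharp}, we replace punctures by boundary circles, so that $S$ is compact. Put $N=|\chi(S)|$. A \emph{collar} is an annulus in $S$ containing a component of $\partial S$. A \emph{loop} is an embedded circle in the interior of $S$ that cuts off neither a disk nor a collar, and a \emph{curve} is an isotopy class of loops. The vertices of $\C(S)$ are the curves, and two are adjacent if they have disjoint representatives. The distance between two loops means the distance between their curves.

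A \emph{peripheral subgroup} of $\pi_1(S)$ is a conjugate of the fundamental group of a boundary component. Each is its own normalizer, and distinct ones meet trivially.

We use Hempel's inequality \cite{Hem} (see \cite{Sch} for surfaces with punctures): if $i(\alpha,\beta)\ge1$, then
\begin{equation}\label{eq:hempel}
d_S(\alpha,\beta)\le 2\log_2 i(\alpha,\beta)+2.
\end{equation}

\subsection{Essential and filling graphs}
Let $X$ be a finite graph or a compact subsurface in the interior of $S$. We call $X$ \emph{essential} if its regular neighborhood contains a loop, and we say that $X$ \emph{fills} if its complement contains no loop.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item Suppose $X$ is connected. Then $X$ is inessential if and only if it lies in a disk or collar cut off by a boundary circle of its regular neighborhood. This holds if and only if the image of $\pi_1(X)$ in $\pi_1(S)$ is trivial or lies in a peripheral subgroup.
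\item If $X$ fills, then the fundamental group of some component of $X$ surjects onto $\pi_1(S)$. Consequently a filling graph with no tree components has $-\chi(X)\ge N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W$ be a regular neighborhood of $X$. If $X$ is inessential or fills, then every circle of $\partial W$ cuts off a disk or a collar. These regions are pairwise nested or disjoint. Removing the maximal ones leaves a connected subsurface $S_0$ that carries $\pi_1(S)$ and contains a representative of every curve. Its interior lies either in $W$ or in the complement of $W$.

If $X$ fills, the first alternative holds. The component $X_0$ of $X$ whose neighborhood contains $S_0$ then carries $\pi_1(S)$, and for a graph this gives $1-\chi(X_0)\ge b_1(S)\ge N+1$. If $X$ is connected and inessential, the second alternative holds, so $W$ lies in one of the removed regions. The remaining implications in (1) are immediate.
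\end{proof}

In particular, two loops that meet transversely in fewer than $N$ points are at distance at most $2$.

A loop \emph{follows} a closed edge path in a graph if it lies in a thin regular neighborhood of the graph and runs in order along parallel copies of the edges of the path.

\begin{lemma}\label{lem:tree}
Let $X$ be a connected essential graph with a maximal tree $\mathcal T$. Some loop follows a closed path made of one or two distinct edges outside $\mathcal T$, alternating with the same number of embedded (possibly constant) paths in $\mathcal T$. In particular, this path uses no edge more than twice.
\end{lemma}

\begin{proof}
A regular neighborhood of $X$ is a disk around $\mathcal T$ with one band for each remaining edge. Each band determines an embedded circle and an element of $\pi_1(S)$ based in the disk. If one of these circles is a loop, we are done.

Otherwise each of the elements is trivial or peripheral. By Lemma \ref{lem:basic}(1), two of them are nontrivial and lie in different peripheral subgroups. The corresponding circles separate $S$, so their bands are unlinked and form a pair of pants with the disk. This pair of pants is essential by Lemma \ref{lem:basic}(1), so its third boundary circle is a loop. That circle passes once along each of the two bands and twice through the disk.
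\end{proof}

\subsection{Short loops in graphs}
The next lemma is a standard ball-growing estimate; compare \cite{Aou,FJTW}.

\begin{lemma}\label{lem:short}
Let $H$ be a graph in the interior of $S$ with $V\ge1$ vertices and $E\ge\frac43V$ edges. Suppose that every component of $S\setminus H$ contains a loop or a component of $\partial S$. Then some loop follows a closed path in $H$ that has length at most $4\lfloor\log_{4/3}(3N)\rfloor+4$ and uses no edge more than twice.
\end{lemma}

\begin{proof}
The hypothesis on the complement passes to subgraphs, and it implies that no complementary component is a disk. This has two consequences. First, $E-V\le N$, so $V\le3N$. Second, every connected subgraph of rank at least $2$ is essential, because such a graph inside a disk or collar would have a complementary disk.

Pass to a subgraph with the fewest vertices among those satisfying $E\ge\frac43V>0$. Every set $U$ of vertices then meets at least $\frac43|U|$ edges, since otherwise we could delete $U$. Let $U_j$ be the set of vertices within distance $j$ of a fixed vertex. Let $H_j$ be the connected graph formed by the edges meeting $U_j$, whose vertex set is $U_{j+1}$. If $H_j$ has rank at most $1$, it has at least as many vertices as edges, so $|U_{j+1}|\ge\frac43|U_j|$. Hence some $H_j$ with $j\le\log_{4/3}(3N)$ has rank at least $2$.

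Apply Lemma \ref{lem:tree} to this $H_j$ and a tree of shortest paths from the fixed vertex. Each edge has one endpoint at depth at most $j$ and the other at depth at most $j+1$. So the resulting path has length at most $2+2(2j+1)$.
\end{proof}

Set $R=4\lfloor\log_{4/3}(3N)\rfloor+12$. Since $\log_{4/3}1350<25.1$, and $N-16\log_{4/3}(3N)$ is increasing for $N\ge450$, we have
\begin{equation}\label{eq:R}
4R\le N\ \text{ if }N\ge450,\qquad R\le112\ \text{ if }N<450.
\end{equation}

\section{Broken lifts}\label{sec:broken}

Fix a connected cover $p\colon\til S\to S$ of degree $D\ge2$. Most curves in $\til S$ are not lifts of curves in $S$, so we enlarge the notion of a lift. A \emph{broken lift} $\widehat\alpha$ of a loop $\alpha$ is one of the following:
\begin{itemize}
\item a component of $p^{-1}(\alpha)$, in which case it has no breaks and we put $\epsilon(\widehat\alpha)=0$;
\item the closure of the image of a continuous section of $p$ over $\alpha\setminus B$, where $B\subset\alpha$ consists of one or two points, called the \emph{breaks}. In this case we put $\epsilon(\widehat\alpha)=1$.
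\end{itemize}

Give $S$ a hyperbolic metric with geodesic boundary, and pull it back to $\til S$.

\begin{lemma}\label{lem:monogon}
Let $\gamma$ be a geodesic loop in $\til S$. Every neighborhood $U$ of $\gamma$ contains a broken lift of some loop in $S$.
\end{lemma}

\begin{proof}
Parametrize $\gamma$ periodically by $\mathbb R$ and put $g=p\circ\gamma$. If the image of $g$ is a simple geodesic, then $\gamma$ is a lift of it. So assume that $g$ has transverse self-crossings.

Call an interval $[s,t]$ with $s<t$ a \emph{monogon} if $g(s)=g(t)$ and it is minimal under inclusion with this property. Its image is an embedded circle, which is homotopically nontrivial because $g$ is geodesic. If this circle is a loop, then $\gamma([s,t])$ is a broken lift of it. We may therefore assume that all these circles are peripheral.

The monogons form a discrete periodic family, and none contains another. List them as $[s_i,t_i]$, $i\in\Z$, with both $s_i$ and $t_i$ increasing. Lift $g$ to a line $\til g$ in the universal cover, and let $h_i$ be the deck transformation taking $\til g(s_i)$ to $\til g(t_i)$. It lies in a unique peripheral subgroup $P_i$. Conjugation by the translation along $\til g$ through one period permutes the $P_i$. If they were all equal, this translation would lie in $P_0$, and $\gamma$ would be a boundary geodesic. Hence $P_i\ne P_{i+1}$ for some $i$.

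The open interval $(s_i,t_{i+1})$ contains no monogon, so $g$ is injective on it. For small $\delta$, the graph $X=g([s_i,t_{i+1}])$ thus consists of the embedded arc $\mathcal T=g([s_i+\delta,t_{i+1}-\delta])$ and two edges of length $\delta$. The image of $\pi_1(X)$ contains $h_i$ and $h_{i+1}$, so $X$ is essential. Lemma \ref{lem:tree} gives a loop near $X$ that passes along each short edge at most once. Break it at these one or two passages. The resulting arcs lie in a thin disk around $\mathcal T$, extended halfway along the short edges. If $\delta$ and the thickness are small enough, this disk lifts into $U$.
\end{proof}

This lemma reduces the main theorem to the following statement, which occupies the next two sections.

\begin{proposition}\label{prop:core}
Suppose that loops $\alpha$ and $\beta$ have disjoint broken lifts $\widehat\alpha$ and $\widehat\beta$. Then $d_S(\alpha,\beta)\le20D$. If $N\ge450$, then
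\[
d_S(\alpha,\beta)\le 2D-2+\epsilon(\widehat\alpha)+\epsilon(\widehat\beta).
\]
\end{proposition}

\section{Labels and walls}\label{sec:walls}

Fix a loop $\alpha$ and a broken lift $\widehat\alpha$ with $b\le2$ breaks. For $1\le k<D$, a \emph{$k$-label} on a set $X\subset S$ is an open and closed subset of $p^{-1}(X)$ that has exactly $k$ points in each fiber and contains $\widehat\alpha\cap p^{-1}(X)$. Thus an arc has a $k$-label exactly when at most $k$ of its $D$ lifts meet $\widehat\alpha$.

A \emph{$(k,r)$-loop} is a loop $c$, transverse to $\alpha$ and missing the breaks, that has a $k$-label after the removal of at most $r$ points of $c\setminus\alpha$. We call these points \emph{cut points}. By convention, a \emph{$(0,r)$-loop} is any loop that meets $\alpha$ transversely in at most $2b$ points. Note that a loop disjoint from $\alpha$ is a $(k,1)$-loop for every $k$ with $0\le k<D$.

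Our aim is to lower $k$ while keeping $r$ bounded.

\subsection{The wall of a loop}
Let $c$ be a $(k,r)$-loop that meets $\alpha$, with $1\le k<D$. Remove from $c$ small open intervals around the cut points, disjoint from $\alpha$, and call the remainder $T$. Fix a $k$-label on $T$. A component of $\alpha\setminus T$ is
\begin{itemize}
\item \emph{special} if it contains a break;
\item \emph{good} if it is not special and path lifting along it carries the label at one end onto the label at the other;
\item \emph{bad} otherwise.
\end{itemize}

Let $G$ be a thin regular neighborhood of the union of $T$ and the good arcs. The label on $T$ extends to an open and closed subset of $p^{-1}(G)$ with $k$ points in each fiber. Every component of $\alpha\cap G$ meets $T$ and contains no break, so this subset contains $\widehat\alpha\cap p^{-1}(G)$. Hence $G$ has a $k$-label. Every component of $G$ meets $c$.

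Let $Z$ be the closure of $S\setminus G$. The set $(\alpha\cup c)\cap Z$ is a union of disjoint arcs with endpoints on $\partial G$. These are the bad and special arcs, slightly shortened, together with at most $r$ arcs of $c$.

In each component of $Z$ with negative Euler characteristic, extend the isotopy classes of the essential arcs among these to a decomposition into hexagons, and take the dual trivalent spine. In each annular component take a core circle, with one vertex and one edge. In the disk components take nothing. The union $\Theta$ of these graphs is the \emph{wall} of $c$.

We position $\Theta$ so that it misses the breaks and the inessential arcs, and crosses each essential arc once, in the interior of an edge. The arcs crossing a given edge are parallel in $Z$. They span a rectangle that has two opposite sides in $\partial G$ and meets the edge in a single subarc.

\begin{lemma}\label{lem:wall}
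The wall has the following properties.
\begin{enumerate}
\item It has an essential component and meets $c$ in at most $r$ points. Every component of $S\setminus\Theta$ meets $c\cup\partial S$.
\item Every loop disjoint from $\Theta$ is isotopic to a $(k,0)$-loop.
\item A loop that follows a closed path of length $\ell$ in $\Theta$, using no edge more than twice, is a $(k-1,\ell+8)$-loop.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $0<k<D$, the preimage of every component of $G$ is disconnected. As $\til S$ is connected, no component of $G$ carries $\pi_1(S)$. By Lemma \ref{lem:basic}(2), $Z$ contains a loop, so $\Theta$ has an essential component. Each of the at most $r$ arcs of $c\cap Z$ meets $\Theta$ at most once.

The surface $S\setminus\Theta$ is obtained from $G$ by attaching disks and half-open annuli along $\partial G$, and adding disjoint half-open collars of $\partial S$. This proves the rest of (1). It also shows that every loop disjoint from $\Theta$ is isotopic into $G$, which proves (2).

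For (3), consider an edge that crosses a bad arc, and let $Q$ be the rectangle spanned by the arcs crossing this edge. Identify the $D$ lifts of the edge with the $D$ lifts of $Q$. The label on $G$, restricted to the two ends of $Q$, selects two sets $A$ and $A'$ of $k$ lifts each. Because $Q$ contains a bad arc, $A\ne A'$.

A bad arc contains no break. So any lift of it that meets $\widehat\alpha$ lies entirely in $\widehat\alpha$, and both its ends lie in the label. Such a lift therefore lies in a member of $A\cap A'$. We conclude that, for every edge, at most $k-1$ of its lifts meet $\widehat\alpha$ over the bad arcs. In particular, if $k=1$ then no edge crosses a bad arc.

Now let $c'$ be a loop as in (3). It meets $\alpha$ only in bad and special arcs, and it crosses the special arcs at most $2b\le4$ times. If $k=1$, it is thus a $(0,\ell+8)$-loop. If $k\ge2$, cut $c'$ at its $\ell$ passages near vertices, and on both sides of each crossing with a special arc. Special arcs exist only when $b>0$, and then $\widehat\alpha$ has exactly one point over each such crossing. So each of the at most $\ell+8$ pieces has at most $k-1$ lifts meeting $\widehat\alpha$.
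\end{proof}

\subsection{Large and small walls}
A large wall contains a short loop that avoids $c$. A small wall leaves room for a loop that avoids both $c$ and the wall.

\begin{lemma}\label{lem:dichotomy}
Let $c$ and $\Theta$ be as above, and put $m=-\chi(\Theta)$.
\begin{enumerate}
\item If $m\ge3r$, then $c$ is disjoint from a $(k-1,R)$-loop. In particular, this holds whenever $r=0$.
\item If $m+r<N$, then $c$ is within distance $1$ of a $(k,0)$-loop.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $m=0$, then $r=0$ and $\Theta$ is a union of circles disjoint from $c$. One of them is essential, and it is a $(k-1,9)$-loop by Lemma \ref{lem:wall}.

If $m>0$, the trivalent components of $\Theta$ have $2m$ vertices and $3m$ edges in total. Delete the edges that meet $c$ from these components. This leaves a graph $H$ with $2m$ vertices and at least $3m-r\ge\frac43\cdot2m$ edges. It is disjoint from $c$, so by Lemma \ref{lem:wall}(1) each component of $S\setminus H$ contains $c$ or a component of $\partial S$. Now apply Lemma \ref{lem:short} and Lemma \ref{lem:wall}(3).

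(2) The graph $\Theta\cup c$ has no tree components, and $-\chi(\Theta\cup c)\le m+r<N$. By Lemma \ref{lem:basic}(2), some loop is disjoint from it. This loop is isotopic to a $(k,0)$-loop by Lemma \ref{lem:wall}(2).
\end{proof}

\subsection{Removing cut points}
The following lemma is needed only when $N<450$.

\begin{lemma}\label{lem:reset}
For $k,r\ge1$, every $(k,r)$-loop $c$ is within distance $2\log_2r+5$ of a $(k,2)$-loop.
\end{lemma}

\begin{proof}
We may assume that $c$ meets $\alpha$ and has at least one cut point. Then $T$ is a union of at most $r$ disjoint arcs, which we call \emph{ties}. Let $e_1,\dots,e_s$ be the closures of the components of $\alpha\setminus T$, in cyclic order. Put $\sigma_j=e_1\cup\dots\cup e_j$, and let $X_j$ be the union of $\sigma_j$ and the ties that meet it. Let $X_0$ be the tie containing the initial point of $e_1$. Since $X_s$ contains $\alpha$, there is a first $j\ge1$ for which $X_j$ is essential.

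By Lemma \ref{lem:basic}(1), $X_{j-1}$ lies in a disk or collar $\Delta$ cut off by a boundary circle of its regular neighborhood. As $X_j$ is essential, $e_j$ has both endpoints on $X_{j-1}$ and leaves $\Delta$ along a single arc. So $X_j$ lies in the union of $\Delta$ and one band, which is an annulus or a pair of pants. Hence any two loops in a thin neighborhood of $X_j$ are at distance at most $1$. We construct two such loops.

First apply Lemma \ref{lem:tree} with a maximal tree that contains all the ties of $X_j$. This tree contains at most $r-1$ of the arcs $e_i$, so the resulting loop $c_1$ runs along these arcs at most $2(r-1)+2=2r$ times. Between two such passages it stays near one tie, where it need cross $c$ at most once. Thus $i(c,c_1)\le2r$, and \eqref{eq:hempel} gives $d_S(c,c_1)\le2\log_2r+4$.

If $j=s$, let $c_2$ be a disjoint parallel copy of $\alpha$. Otherwise $\sigma_j$ is an arc, and we apply Lemma \ref{lem:tree} with a maximal tree containing it. The resulting loop $c_2$ follows one or two subarcs of ties, joined by paths in $\sigma_j$. Push these paths off $\alpha$. Then $c_2$ meets $\alpha$ only along parallel copies of the one or two subarcs, slightly lengthened, and each copy has a $k$-label. In both cases $c_2$ is a $(k,2)$-loop with $d_S(c_1,c_2)\le1$.
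\end{proof}

\section{Completing the proof of Proposition \ref{prop:core}}\label{sec:finish}

The sets $\widehat\alpha$ and $\widehat\beta$ are compact and disjoint. After a small perturbation we may therefore assume that $\alpha$ and $\beta$ are transverse and that each misses the breaks of the other. We may also assume that they intersect.

Away from the breaks of $\beta$, the set $p^{-1}(\beta)\setminus\widehat\beta$ is a label. So for some $k_0$ with $1\le k_0\le D-1$, the loop $\beta$ is a $(k_0,2)$-loop, and it is a $(k_0,0)$-loop if $\epsilon(\widehat\beta)=0$. We lower the first index one unit at a time until it reaches $0$. A loop disjoint from $\alpha$ need not be moved at all, so we may assume that each loop we consider meets $\alpha$ and hence has a wall.

\medskip
\noindent\textbf{The case $N\ge450$.}
Let $c$ be a $(k,R)$-loop with $k\ge1$, and let $m=-\chi(\Theta)$ for its wall $\Theta$. If $m\ge3R$, then $c$ is disjoint from a $(k-1,R)$-loop by Lemma \ref{lem:dichotomy}(1). Otherwise $m+R<4R\le N$ by \eqref{eq:R}. Then Lemma \ref{lem:dichotomy}(2) gives a $(k,0)$-loop within distance $1$ of $c$, and Lemma \ref{lem:dichotomy}(1) applies to this new loop. Either way, $c$ is within distance $2$ of a $(k-1,R)$-loop. If $c$ is itself a $(k,0)$-loop, distance $1$ suffices.

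Starting from $\beta$, we therefore reach a $(0,R)$-loop within distance
\[
1+\epsilon(\widehat\beta)+2(D-2).
\]
This loop is disjoint from $\alpha$ if $\epsilon(\widehat\alpha)=0$, and otherwise it meets $\alpha$ in at most $4<N$ points. Its distance from $\alpha$ is thus at most $1+\epsilon(\widehat\alpha)$. Adding the two bounds gives the second inequality of the proposition, and hence also the first.

\medskip
\noindent\textbf{The case $N<450$.}
Let $c$ be a $(k,2)$-loop with $k\ge1$, and let $m=-\chi(\Theta)$ for its wall $\Theta$.

If $m\ge6$, then $c$ is disjoint from a $(k-1,112)$-loop, by Lemma \ref{lem:dichotomy}(1) and \eqref{eq:R}.

If $m\le5$, an essential component of $\Theta$ has at most $10$ vertices. Lemma \ref{lem:tree} gives a loop following a path of length at most $2+2\cdot9=20$ in this component. By Lemma \ref{lem:wall} it is a $(k-1,28)$-loop that meets $c$ at most $4$ times. By \eqref{eq:hempel} it is within distance $6$ of $c$.

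For $k\ge2$, Lemma \ref{lem:reset} now gives a $(k-1,2)$-loop whose distance from $c$ is at most
\[
\max\big\{1+\lfloor2\log_2112+5\rfloor,\ 6+\lfloor2\log_228+5\rfloor\big\}=20.
\]
For $k=1$, we have found a loop within distance $6$ of $c$ that meets $\alpha$ at most $4$ times, and so is within distance $6$ of $\alpha$. Altogether $d_S(\alpha,\beta)\le20(D-2)+12\le20D$. \qed

\section{Distortion of the curve complex under covers}\label{sec:covers}

\begin{theorem}\label{th:covers}
Let $p\colon\til S\to S$ be a connected cover of degree $D\ge2$. Let $\alpha,\beta$ be distinct curves on $S$, and let $\til\alpha,\til\beta$ be any lifts. Then
\[
\frac{d_S(\alpha,\beta)}{20D}\le d_{\til S}(\til\alpha,\til\beta)\le d_S(\alpha,\beta).
\]
If $|\chi(S)|\ge450$, then $d_S(\alpha,\beta)\le 2D\cdot d_{\til S}(\til\alpha,\til\beta)-2$.
\end{theorem}

\begin{proof}
Lifting the vertices of a geodesic in $\C(S)$ shows that $d_{\til S}(\til\alpha,\til\beta)\le d_S(\alpha,\beta)$.

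For the other inequalities, realize all curves as hyperbolic geodesics. Since $\alpha\ne\beta$, the distance $n=d_{\til S}(\til\alpha,\til\beta)$ is positive. Choose a path $\til\alpha=\gamma_0,\gamma_1,\dots,\gamma_n=\til\beta$ in $\C(\til S)$. Consecutive geodesics $\gamma_j$ are disjoint, so they have neighborhoods $U_j$ with $U_{j-1}\cap U_j=\emptyset$.

For $0<j<n$, Lemma \ref{lem:monogon} provides a loop $\alpha_j$ with a broken lift in $U_j$. Put $\alpha_0=\alpha$ and $\alpha_n=\beta$, with the unbroken lifts $\gamma_0$ and $\gamma_n$. Apply Proposition \ref{prop:core} to each consecutive pair and add. This gives $d_S(\alpha,\beta)\le20Dn$. When $N\ge450$, each of the $n-1$ intermediate loops contributes its $\epsilon$ twice, and we get
\[
d_S(\alpha,\beta)\le n(2D-2)+2(n-1)=2Dn-2.\qedhere
\]
\end{proof}

To prove sharpness we use two results of Masur--Minsky. Let $Y\subset S$ be a proper connected incompressible subsurface that supports a pseudo-Anosov map $\phi$. First, $\phi$ has positive stable translation length on $\C(Y)$ \cite{MM1}. Second, there is a uniform bound on the diameter of the projection to $\C(Y)$ of any geodesic of $\C(S)$ all of whose vertices meet $Y$ essentially \cite[Theorem 3.1]{MM2}. If $w$ is the only curve that does not meet $Y$ essentially, it follows that for any curves $v,v'\ne w$ and all large $t$,
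\begin{equation}\label{eq:twist}
d_S(v,\phi^tv')=d_S(v,w)+d_S(w,v').
\end{equation}
Indeed, every geodesic from $v$ to $\phi^tv'$ must pass through $w$, and $\phi$ fixes $w$.

\begin{theorem}\label{th:sharp}
Suppose that $S$ has at least three punctures, and let $D\ge2$ and $n\ge1$. There are a cyclic cover of degree $D$ and curves $\alpha,\beta$ on $S$ with lifts $\til\alpha,\til\beta$ such that $d_{\til S}(\til\alpha,\til\beta)\le n$ and $d_S(\alpha,\beta)\ge 2Dn-2$. If $|\chi(S)|\ge450$, both inequalities are equalities.
\end{theorem}

\begin{proof}
Regard the punctures as marked points. Choose a disk $\Omega$ containing exactly three of them, $q,q',u$. In $\Omega$, choose arcs $e,e'$ from $q$ to $q'$ that together bound a disk containing $u$. Inside that disk, choose an arc $a$ from $u$ to $q$ and an arc $a'$ from $u$ to $q'$. Let $\theta\in H^1(S;\Z/D\Z)$ be dual to $e$. The corresponding cyclic cover $p$ is connected of degree $D$, because $\theta$ takes the value $\pm1$ on a circle around $q$.

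For an arc $x$ joining two distinct marked points, let $w(x)$ be the boundary of a regular neighborhood of $x$. Put $M=Dn-1$. We consider arcs $x_1,\dots,x_M$ and curves $\alpha,\beta$ with the following properties.
\begin{enumerate}
\item If $D\nmid i$, then $x_i$ joins $q$ to $q'$ and is dual to $\theta$. The arc $x_{jD}$ joins $u$ to $q$ for odd $j$, and $u$ to $q'$ for even $j$.
\item The arcs $x_i$ and $x_{i+1}$ have disjoint interiors, and $i(w(x_i),w(x_{i+1}))>0$. If both join $q$ to $q'$, their union separates $S$.
\item The curve $\alpha$ is disjoint from $x_1$ and differs from $w(x_1)$. The curve $\beta$ is disjoint from $x_M$ and differs from $w(x_M)$.
\end{enumerate}
One such configuration is obtained by alternating $e$ and $e'$ in the positions not divisible by $D$, alternating $a$ and $a'$ in the other positions, and taking $\alpha=\beta=\partial\Omega$.

\smallskip
\emph{Distance in $S$.}
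Write $w_i=w(x_i)$ and $w_0=\alpha$. Let $Y_i$ be the complement of a regular neighborhood of $x_i$. The only curve that does not meet $Y_i$ essentially is $w_i$.

For $i=M,M-1,\dots,1$ in turn, choose a pseudo-Anosov map of $Y_i$, extended by the identity. After passing to a power, it fixes every marked point and preserves $\theta$. Replace $x_{i+1},\dots,x_M$ and $\beta$ by their images under a high power of this map. Properties (1)--(3) persist, as do all distances among $w_i,\dots,w_M,\beta$. Inductively $\beta\ne w_i$, so by \eqref{eq:twist} we obtain
\[
d_S(w_{i-1},\beta)=d_S(w_{i-1},w_i)+d_S(w_i,\beta).
\]
At the end, (2) and (3) give $d_S(\alpha,\beta)\ge1+2(M-1)+1=2Dn-2$.

\smallskip
\emph{Distance in $\til S$.}
If $D\nmid i$, the $D$ lifts of $x_i$ cut $\til S$ into $D$ cyclically ordered open \emph{$x_i$-sheets}, each mapping homeomorphically onto $S\setminus x_i$. If also $D\nmid i+1$, then $x_i\cup x_{i+1}$ separates $S$, so the lifts of $x_i$ and $x_{i+1}$ alternate in the cyclic order.

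Fix $j$ with $0\le j<n$. By induction on $l\le D-2$, each $x_{jD+1+l}$-sheet lies in a run of $l+1$ consecutive $x_{jD+1}$-sheets, together with the $l$ arcs between them. Taking $l=D-2$, each $x_{jD+D-1}$-sheet is disjoint from some $x_{jD+1}$-sheet. By applying deck transformations, we see that each $x_{jD+1}$-sheet is disjoint from some $x_{jD+D-1}$-sheet.

Put $x_0=\alpha$ and $x_{nD}=\beta$. Apart from endpoints over $q$ or $q'$, each lift of $x_{jD}$ lies in an $x_{jD+1}$-sheet, and each $x_{jD+D-1}$-sheet contains a lift of $x_{(j+1)D}$. So we can choose lifts $\til x_0,\til x_D,\dots,\til x_{nD}$ inductively so that consecutive ones lie in disjoint sheets. Consecutive arcs in this list share no endpoint. Indeed, their ends over $u$ lie in disjoint sheets, and their other ends lie over the different points $q$ and $q'$. Hence consecutive curves in the sequence
\[
\til\alpha=\til x_0,\ w(\til x_D),\ \dots,\ w(\til x_{(n-1)D}),\ \til x_{nD}=\til\beta
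\]
are disjoint, and $d_{\til S}(\til\alpha,\til\beta)\le n$.

The final assertion follows from Theorem \ref{th:covers}.
\end{proof}

\begin{remark}\label{rem:closed}
Let $S$ be closed of genus at least $3$. Take a sequence $c_0,\dots,c_{Dn}$ that alternates between the two curves of a bounding pair, and let $p$ be the cyclic cover of degree $D$ dual to $c_0$. Twist as above in the subsurfaces $S\setminus c_i$, for $0<i<Dn$. Then \eqref{eq:twist} gives $d_S(c_0,c_{Dn})=Dn$. A lift of $c_{(j+1)D}$ lies in a $c_{jD+D-1}$-sheet, hence in a run of $D$ consecutive $c_{jD}$-sheets, and such a run misses one lift of $c_{jD}$. So $c_0$ and $c_{Dn}$ have lifts at distance at most $n$. Thus the coefficient in Theorem \ref{th:covers} must be at least $D$ on these surfaces.
\end{remark}

\section{Applications to virtual specialness and translation length}\label{sec:apps}

\subsection{Special covers of dual cube complexes}
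Let $\alpha$ and $\beta$ fill a closed surface $S$, and let $\mathfrak C$ be the compact cube complex dual to $\alpha\cup\beta$, so that $\pi_1\mathfrak C\cong\pi_1S$. Write $\deg\mathfrak C$ for the least degree of a special cover of $\mathfrak C$. It is shown in \cite[Theorem 8.3]{APT} that $\deg\mathfrak C$ is at least $d_S(\alpha,\beta)$ divided by a constant multiple of $|\chi(S)|^{13}$. This dependence on $S$ can be removed.

\begin{corollary}
We have $\deg\mathfrak C\ge d_S(\alpha,\beta)/20$. If $|\chi(S)|\ge450$, then $\deg\mathfrak C\ge\frac12d_S(\alpha,\beta)+1$.
\end{corollary}

\begin{proof}
By \cite[Lemma 8.2]{APT}, if every lift of $\alpha$ meets every lift of $\beta$ in a finite cover of $S$, then the corresponding cover of $\mathfrak C$ is not special. Hence $\deg\mathfrak C\ge\deg(\alpha,\beta)$, and Corollary \ref{cor:degree} applies.
\end{proof}

\subsection{Translation lengths of lifts}
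For a mapping class $\phi$ of $S$, let $\ell_S(\phi)=\lim_{j\to\infty}d_S(\alpha,\phi^j\alpha)/j$ be its stable translation length.

\begin{corollary}
Suppose that a pseudo-Anosov map $\phi$ of $S$ lifts to a map $\til\phi$ of a connected cover $\til S$ of degree $D\ge2$. Then
\[
\frac{\ell_S(\phi)}{20D}\le\ell_{\til S}(\til\phi)\le\ell_S(\phi).
\]
If $|\chi(S)|\ge450$, then $20D$ may be replaced by $2D$.
\end{corollary}

\begin{proof}
If $\til\alpha$ is a lift of $\alpha$, then $\til\phi^j\til\alpha$ is a lift of $\phi^j\alpha$. Apply Theorem \ref{th:covers} to $\alpha$ and $\phi^j\alpha$, divide by $j$, and let $j\to\infty$.
\end{proof}

\begin{thebibliography}{ALLM}

\bibitem[Aou]{Aou} T. Aougab, \emph{Uniform hyperbolicity of the graphs of curves}, Geom. Topol. 17 (2013); arXiv:1212.3160.

\bibitem[ALLM]{ALLM} T. Aougab, M. Lahn, M. Loving and N. Miller, \emph{A note on an effective characterization of covers with an application to higher rank representations}, arXiv:2307.09643.

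\bibitem[APT]{APT} T. Aougab, P. Patel and S. J. Taylor, \emph{Covers of surfaces, Kleinian groups, and the curve complex}, J. Topol. 15 (2022); arXiv:1810.12953.

\bibitem[AT]{AT} T. Aougab and S. J. Taylor, \emph{Small intersection numbers in the curve graph}, Bull. Lond. Math. Soc. 46 (2014).

\bibitem[FJTW]{FJTW} S. Fiorini, G. Joret, D. O. Theis and D. R. Wood, \emph{Small minors in dense graphs}, European J. Combin. 33 (2012).

\bibitem[Hem]{Hem} J. Hempel, \emph{3-manifolds as viewed from the curve complex}, Topology 40 (2001), 631--657.

\bibitem[IJK]{IJK} A. Ido, Y. Jang and T. Kobayashi, \emph{Heegaard splittings of distance exactly $n$}, Algebr. Geom. Topol. 14 (2014).

\bibitem[Kak]{Kak} O. Kakimizu, \emph{Finding disjoint incompressible spanning surfaces for a link}, Hiroshima Math. J. 22 (1992).

\bibitem[MM1]{MM1} H. Masur and Y. Minsky, \emph{Geometry of the complex of curves I: Hyperbolicity}, Invent. Math. 138 (1999), 103--149.

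\bibitem[MM2]{MM2} H. Masur and Y. Minsky, \emph{Geometry of the complex of curves II: Hierarchical structure}, Geom. Funct. Anal. 10 (2000), 902--974.

\bibitem[RS]{RS} K. Rafi and S. Schleimer, \emph{Covers and the curve complex}, Geom. Topol. 13 (2009), 2141--2162.

\bibitem[Sch]{Sch} S. Schleimer, \emph{Notes on the complex of curves}, lecture notes.

\bibitem[Tan]{Tang} R. Tang, \emph{The curve complex and covers via hyperbolic 3-manifolds}, Geom. Dedicata 161 (2012); arXiv:1104.3492.

\end{thebibliography}

\end{document}
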